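\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem{exam}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}[1]{{\textstyle\sum}\,{#1}^2}

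\title[Artin's Theorem with Trigonometric Denominators]{Artin's Theorem with Trigonometric Denominators and Positivstellens\"atze for Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Hilbert's 17th problem, Positivstellensatz, fractions, Weyl algebra, coherent states, Hardy inequality}

\begin{abstract}
We prove a version of Artin's theorem that holds for every nonnegative partial differential operator with polynomial coefficients. If an element $c$ of the Weyl algebra $\cW(d)$ is nonnegative in the Schr\"odinger representation, then $s^*cs$ is a sum of hermitian squares for some $s\neq 0$. Here $s$ and the squares are taken in the algebra obtained from $\cW(d)$ by adjoining the unitaries $e^{iq_j}$ and $e^{ip_j}$. More precisely, such an identity exists if and only if the set where the Weyl symbol of $c$ is negative does not contain arbitrarily large balls.

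The main step is a Positivstellensatz with denominators in $\cW(d)$ which needs no ellipticity. It applies to every operator that dominates its own derivatives. Examples are the anti-Wick quantizations of all nonnegative polynomials, and all nonnegative operators after an arbitrarily short heat flow.
\end{abstract}

\maketitle

\section{Introduction}

By Artin's solution of Hilbert's 17th problem \cite{A}, a nonnegative real polynomial becomes a sum of squares after multiplication by a nonzero square. A guiding question of noncommutative real algebraic geometry is whether differential operators behave in the same way. Let $\cW=\cW(d)$ be the Weyl algebra with hermitian generators $q_1,\dots,q_d,p_1,\dots,p_d$, and let $\cW_+$ be the cone of elements that are nonnegative in the Schr\"odinger representation. Given $c\in\cW_+$, one asks for a denominator $s\neq0$ such that $s^*cs$ is a sum of hermitian squares (see \cite{S4}, Section 4.1, and \cite{SS}, Problem 1).

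Schm\"udgen's strict Positivstellens\"atze provide such denominators when $c$ is strictly positive and its leading terms are definite. In \cite{S2} (see also \cite{C}) the leading form for the total degree is assumed to have no zero except the origin. In \cite{S5} the method is developed for general algebras of fractions and applied to a multi-degree on $\cW(1)$. Enveloping algebras are treated in \cite{S3} and \cite{S5}. For an arbitrary $c\in\cW_+$, this method yields a statement about perturbations $c+\eps tt^*$ in which $tt^*$ has at least the degree of $c$ (\cite{S5}, Theorem 4).

In this paper we remove both hypotheses, for all $d$, at the price of admitting trigonometric polynomials. Let $\cE$ be the $*$-algebra generated by $\cW$ and the $2d$ unitaries $e^{iq_j}$, $e^{ip_j}$. Like $\cW$, it is a noetherian domain of operators on the Schwartz space. Our main result (Theorem \ref{main}) says that \textit{for every $c\in\cW_+$ there is a nonzero $s\in\cE$ such that $s^*cs$ is a sum of hermitian squares in $\cE$.} The theorem also determines all hermitian elements of $\cW$ that have such a representation. They are those whose Weyl symbol is not negative on arbitrarily large balls of $\dR^{2d}$. This is an exact algebraic counterpart of the principle that negative values of a symbol matter only on sets containing large cells of phase space \cite{Fe}.

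Our other results have denominators in $\cW$ itself. We call a nonzero hermitian element $c$ \textit{stable} if each derivative of $c$ with respect to the generators satisfies an operator inequality $\pm\partial^\alpha c\leq Cc$. This condition refers to no filtration, and the leading form of $c$ may have arbitrarily singular zeros. Theorem \ref{stablethm} states that each stable element is a sum of hermitian squares of fractions whose denominators are invertible on the Schwartz space. Such a representation certifies that $c\in\cW_+$. It exists for the anti-Wick quantization of any nonnegative polynomial, and for any $c\in\cW_+$ after an arbitrarily small perturbation of \textit{lower} degree (Corollary \ref{heat}). In Theorem \ref{exact} we deduce Artin's theorem, with $s\in\cW$ and without strict positivity, for all $c\in\cW_+$ such that $c+1$ is stable. We do not decide whether $s$ can be chosen in $\cW(d)$ for every $c\in\cW_+$, which is the form of the problem in \cite{SS}.

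The paper is organized as follows. Sections 2 and 3 replace filtrations by translation invariant spaces of polynomials and construct denominators for them. The associated weights are those of H\"ormander \cite{H}. Section 4 contains an abstract Positivstellensatz for such spaces (Theorem \ref{abstr}). Its proof starts with the separation argument used in \cite{S1} and \cite{S5}, but it does not classify the representations of a fraction algebra. Instead, it reduces the assertion to Artin's theorem for matrix polynomials. Two devices for this reduction are borrowed from quantum optics: the commuting variables of Arthurs and Kelly \cite{AK} and the teleportation scheme of Braunstein and Kimble \cite{BK}. Theorems \ref{stablethm} and \ref{exact} are derived in Section 5. In Section 6 we prove H\"ormander's inequality between a constant coefficient operator and its derivatives \cite{H} as a sum of squares identity with denominator $\sin\theta$. The formula behind it is of the type introduced by Tr\`eves \cite{T}. Theorem \ref{main} is proved in Section 7.

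We end the introduction with some notation. For a unital complex $*$-algebra $\cB$, the cone of finite sums of elements $b^*b$ is denoted by $\sq\cB$. A \textit{quadratic module} of $\cB$ is a convex cone $\cC$ of hermitian elements such that $1\in\cC$ and $b^*\cC b\subseteq\cC$ for all $b\in\cB$. When $\cC$ has been specified, $a\preceq b$ means $b-a\in\cC$. We identify $\cW$ with its Schr\"odinger representation on $\cS=\cS(\dR^d)$, so $q_j=t_j$ and $p_j=-i\partial/\partial t_j$. The sign $\leq$ between operators refers to their quadratic forms on $\cS$. If $\cB$ is a noetherian domain, $Q(\cB)$ is its skew field of fractions \cite{GW}. By passing to a common denominator one sees that an element $c\in\cB$ lies in $\sq{Q(\cB)}$ if and only if $s^*cs\in\sq\cB$ for some nonzero $s\in\cB$. The letter $C$ stands for positive constants that may change from line to line.

\section{Preliminaries on Translation Invariant Spaces}

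Put $n=2d$, $x=(x_1,\dots,x_n)=(q_1,\dots,q_d,p_1,\dots,p_d)$ and $\cP=\dC[z_1,\dots,z_n]$. For $f\in\cP$ and an $n$-tuple $y$ of elements of an algebra, $f(y)$ is defined by symmetrized substitution. In particular, $y^\alpha$ is a symmetrized monomial. If all $y_j$ commute with all $y'_l$, then
\begin{align}\label{taylor}
f(y+y')=\sum_\alpha \frac1{\alpha!}(\partial^\alpha f)(y)\,y'^{\,\alpha}.
\end{align}
The map $f\mapsto f(x)$ is a linear bijection of $\cP$ onto $\cW$ with $f(x)^*=\bar f(x)$. One calls $f$ the \textit{Weyl symbol} of $f(x)$. We use this map to transfer to $\cW$ the derivatives $\partial_j$, the Laplacian $\Delta$ and the translations $(\tau_wf)(z)=f(z+w)$, $w\in\dR^n$. Then $\partial_j$ is a derivation and $\tau_w$ is a $*$-automorphism of $\cW$.

Write $[x_j,x_l]=i\omega_{jl}$ and $\Pi=\frac i2\sum\omega_{jl}\,\partial_j\otimes\partial_l$. By Moyal's formula, the symbols of $f(x)g(x)$ and $g(x)f(x)$ are obtained from $e^{\Pi}(f\otimes g)$ and $e^{-\Pi}(f\otimes g)$ by multiplying the two tensor factors. We need only the following consequence.

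\smallskip
$(M)$ \textit{Any one of the three products $f(x)g(x)$, $g(x)f(x)$, $(fg)(x)$ is equal to any other one plus a linear combination of products of that other kind, formed with $\partial^\alpha f$ and $\partial^\beta g$, where $|\alpha|=|\beta|\geq1$. The coefficients do not depend on $f$ and $g$.}
\smallskip

Next we recall some facts about coherent states (see \cite{Fo}, Chapters 1 and 2, and \cite{G}, Section 11.2). For $w\in\dR^n$ let $D_w$ be the Weyl unitary with $D_w^*x_jD_w=x_j+w_j$. Then $D_w^*cD_w=\tau_wc$ for $c\in\cW$, and $D_wD_{w'}$ equals $D_{w+w'}$ up to a phase. Let $\gamma(t)=\pi^{-d/4}e^{-|t|^2/2}$. For $u\in L^2(\dR^d)$ we have the weak integral
\begin{align}\label{inversion}
u=(2\pi)^{-d}\int\langle u,D_w\gamma\rangle D_w\gamma\,dw.
\end{align}
The function $w\mapsto\langle u,D_w\gamma\rangle$ is rapidly decreasing if and only if $u\in\cS$, and then the integral converges in $\cS$. The \textit{anti-Wick quantization} of $f\in\cP$ is $A(f):=(e^{\Delta/4}f)(x)$. For $\phi\in\cS$,
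\begin{align}\label{wick}
\langle f(x)D_w\gamma,D_w\gamma\rangle=(e^{\Delta/4}f)(w),\qquad
\langle A(f)\phi,\phi\rangle=(2\pi)^{-d}\!\int f(w)|\langle\phi,D_w\gamma\rangle|^2dw.
\end{align}

The following construction is used throughout. Let $\cB$ be a $*$-algebra containing $\cW$. The $*$-algebra $\cB\otimes\cW$ acts on the algebraic tensor product $\cB\otimes\cS$. This action respects adjoints for the $\cB$-valued sesquilinear form
$$(r\otimes\psi\,|\,r'\otimes\psi')=\langle\psi,\psi'\rangle\,r'^*r.$$
Orthonormalizing the second factors shows that $(\xi|\xi)\in\sq\cB$ for all $\xi$. Put $v=(q_1,\dots,q_d,-p_1,\dots,-p_d)$ and
$$Z_j=x_j\otimes1+1\otimes v_j,\qquad j=1,\dots,n.$$
Since $[v_j,v_l]=-[x_j,x_l]$, the hermitian elements $Z_j$ \textit{commute}. Hence $f\mapsto f(Z)$ is a $*$-homomorphism of the commutative algebra $\cP$. For $\xi_0:=1\otimes\gamma$, formulas (\ref{taylor}) and (\ref{wick}) give
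\begin{align}\label{vacuum}
(f(Z)\xi_0|\xi_0)=A(f).
\end{align}

We call a subspace $V\neq\{0\}$ of $\cP$ \textit{admissible} if it is finite dimensional and invariant under complex conjugation and under all $\partial_j$. Such a space contains $1$ and is invariant under translations. For a real polynomial $f\neq0$, the derivatives of $f$ and the translates of $f$ span the same admissible space $V_f$. Clearly, $V_{e^{t\Delta}f}=V_f$ for $t\in\dR$. If $U$ and $V$ are admissible, so is the linear span $UV$ of all products. By $(M)$, the space $(UV)(x)$ is spanned by the products of elements of $U(x)$ and $V(x)$, in either order. For each admissible $V$ we fix a basis $(b_l)$ of real polynomials and set
$$m_V=\Big(\sum\nolimits_lb_l^2\Big)^{1/2},\qquad e_V=\sum\nolimits_lb_l(x)^2.$$
The functions $m_{UV}$ and $m_Um_V$ on $\dR^n$ are bounded by constant multiples of each other.

Let $\cC$ be a quadratic module of $\cW$ and let $X$ be admissible. A hermitian element $c\in X(x)$ is an \textit{order unit of $X$ for $\cC$} if for each hermitian $y\in X(x)$ there is $C>0$ such that $y\preceq Cc$. Thus a nonzero hermitian element $c=f(x)$ is stable if and only if it is an order unit of $V_f$ for $\cW_+$. If $\pm y\preceq c$, then
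\begin{align}\label{polar}
a^*yb+b^*ya\preceq a^*ca+b^*cb\quad\text{for } a,b\in\cW,
\end{align}
because twice the difference is $(a-b)^*(c+y)(a-b)+(a+b)^*(c-y)(a+b)$.

\begin{lemma}\label{units}
Suppose that the real polynomials $b_1,\dots,b_m$ span an admissible space $V$. Then $\sum_lb_l(x)^2$ and $A(\sum_lb_l^2)$ are order units of $V^2$ for $\sq\cW$.
\end{lemma}
\begin{proof}
Let $(r_j)$ be a finite family spanning $V(x)$. Each hermitian element of $V^2(x)$ has the form $\sum\lambda_{jl}r_j^*r_l$ with a hermitian matrix $\lambda$, so it is dominated by $\|\lambda\|\sum r_j^*r_j$. This proves the first assertion. For the second we expand $b_l(Z)\xi_0$ with respect to the Hermite basis of $\cS$. The coefficients lie in $V(x)$, and the coefficient of $\gamma$ is $A(b_l)$. The elements $A(b_l)$ span $V(x)$. By (\ref{vacuum}), $A(\sum b_l^2)=\sum(b_l(Z)\xi_0|b_l(Z)\xi_0)$ is therefore again of the form $\sum r_j^*r_j$ with a spanning family.
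\end{proof}

An admissible space need not be a square. If it comes from a nonnegative polynomial, Artin's theorem allows us to correct this by a denominator. For a polynomial $k\geq0$ we write
$$\tilde k(z)=\int_{|w|\leq1}k(z+w)\,dw.$$
Since all norms on polynomials of bounded degree are equivalent, $\tilde k(z)$ is comparable to any fixed norm of $\tau_zk$, uniformly in $z$.

\begin{lemma}\label{root}
Let $k\neq0$ be a nonnegative polynomial on $\dR^n$. There exist admissible spaces $U$, $Y$ and a real polynomial $\mu\in V_kU^8$ such that $V_kU^8\subseteq Y^2$ and $m_Y^2\leq\mu$ on $\dR^n$.
\end{lemma}
\begin{proof}
By Artin's theorem there are nonzero real polynomials $g,g_j$ with $g^2k=\sum g_j^2$. Put $V=\sum_jV_{g_j}$. Then $V_{g^2k}\subseteq V^2$, and by the equivalence of norms
\begin{align}\label{weight}
m_V(z)^2\leq C\sup_{|w|\leq1}\sum\nolimits_jg_j(z+w)^2\leq C\,m_{V_g}(z)^2\,\tilde k(z).
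\end{align}
We use the Dedekind--Mertens lemma \cite{N}. It states that polynomials $a,b$ over a commutative $\dC$-algebra satisfy $[a]^{m+1}[b]=[a]^m[ab]$ for all large $m$, where $[a]$ is the linear span of the coefficients of $a$. (This form follows from the one for ideals by taking indeterminate coefficients and comparing degrees.) The coefficients of $f(z+w)$, as a polynomial in $w$, span $V_f$. Two applications of the lemma therefore give
$$V_g^{2m+2}V_k=V_g^{2m+1}V_{gk}=V_g^{2m}V_{g^2k}\subseteq(V_g^mV)^2$$
for large $m$. Set $U=V_g^{m+1}$ and $Y=V_g^mVU^3$. Then $V_kU^8\subseteq Y^2$, and (\ref{weight}) yields $m_Y^2\leq C\tilde k\,m_U^8$. The right-hand side belongs to $V_kU^8$.
\end{proof}

\section{Slowly Varying Denominators}

Let $U$ be an admissible space. We choose a real basis $a_1=1,a_2,\dots$ of $U$ such that, for each $m$, the $a_j$ of degree at most $m$ span the elements of $U$ of degree at most $m$. For $0<\delta\leq1$ define
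$$a_{j,\delta}=\delta^{\deg a_j}a_j,\qquad h_\delta=\sum\nolimits_ja_{j,\delta}^2\in U^2,\qquad s_\delta=h_\delta^2\in U^4.$$
Let $(g_I)$ be the family of all products $a_{j,\delta}a_{l,\delta}$. It spans $U^2$, and $s_\delta=\sum_Ig_I^2$. Since differentiation lowers degrees, each derivative $\partial^\alpha g_I$ with $\alpha\neq0$ is a linear combination of the $g_J$ with coefficients $O(\delta)$.

\begin{prop}\label{slow}
Let $c$ be an order unit of an admissible space $X$ for a quadratic module $\cC$ of $\cW$, and let $\eps>0$. For all sufficiently small $\delta$, the element $s=s_\delta(x)$ has the following properties:\\
$(i)$ $scs$ is an order unit of $XU^8$ for $\cC$.\\
$(ii)$ $(\partial^\alpha s)\,c\,(\partial^\alpha s)\preceq\eps^2scs$ for all $\alpha\neq0$.\\
$(iii)$ $s$ maps $\cS$ bijectively onto $\cS$.
\end{prop}
\begin{proof}
(i) and (ii): Fix a hermitian basis $(y_l)$ of $X(x)$. Put $G_I=g_I(x)$, $R_K=G_IG_J$ for $K=(I,J)$, and $E=\sum_KR_K^*cR_K$. By (\ref{polar}), every hermitian element of the form
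\begin{align}\label{words}
\sum\lambda_{KlK'}\,R_K^*\,y_l\,R_{K'}
\end{align}
lies between $\pm C\max|\lambda_{KlK'}|\,E$, where $C$ does not depend on $\delta$. All elements of $(XU^8)(x)$ are of the form (\ref{words}), so $E$ is an order unit of $XU^8$.

By $(M)$, the elements $s-\sum G_I^2$ and $\partial^\alpha s$, $\alpha\neq0$, are linear combinations of the $R_K$ with coefficients $O(\delta)$. Consider words consisting of four letters $G_I$ and one letter $y_l$. By $(M)$ again, such a word equals the word with two adjacent letters interchanged, plus a combination of words of the new pattern with coefficients $O(\delta)$. We use this to reorder $G_I^2cG_J^2$ into $G_JG_IcG_IG_J$, and to move $y_l$ to the middle in all error terms. It follows that $scs-E$ and $(\partial^\alpha s)c(\partial^\alpha s)$ are of the form (\ref{words}) with coefficients $O(\delta)$. Hence $scs\succeq(1-C\delta)E$ and $(\partial^\alpha s)c(\partial^\alpha s)\preceq C\delta E$. Both assertions follow.

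(iii): We apply (i) with $c=1$, $X=\dC$ and $\cC=\cW_+$. For small $\delta$ it gives $\|\phi\|\leq C_\delta\|s\phi\|$ for $\phi\in\cS$. Thus $s$ is injective, and for each $\psi\in\cS$ there is $u\in L^2(\dR^d)$ such that $\langle u,s\phi\rangle=\langle\psi,\phi\rangle$ for all $\phi\in\cS$. It remains to show that $u\in\cS$.

The function $F(w)=|\langle u,D_w\gamma\rangle|$ is bounded. By (\ref{taylor}),
$$sD_w\gamma=\sum_\alpha\frac1{\alpha!}(\partial^\alpha s_\delta)(w)\,D_wx^\alpha\gamma.$$
Here $s_\delta\geq1$ and $|\partial^\alpha s_\delta|\leq C\delta s_\delta$ for $\alpha\neq0$. We take the scalar product with $u$, divide by $s_\delta(w)$ and expand $x^\alpha\gamma$ by (\ref{inversion}). Since $|\langle x^\alpha\gamma,D_{w'}\gamma\rangle|\leq Ce^{-|w'|^2/5}$, we obtain
$$F(w)\leq|\langle\psi,D_w\gamma\rangle|+C\delta\int e^{-|w'|^2/5}F(w+w')\,dw',$$
where $C$ depends only on $U$. For $m\in\dN$ and $R>0$, the bounded weight $\rho(w)=(m+\min(|w|,R))^m$ satisfies $\rho(w)\leq e^{|w'|}\rho(w+w')$. If $C\delta\int e^{|w'|-|w'|^2/5}dw'\leq\frac12$, it follows that $\sup\rho F\leq2\sup_w\rho(w)|\langle\psi,D_w\gamma\rangle|$. Letting $R\to\infty$, we see that $F$ is rapidly decreasing. Hence $u\in\cS$.
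\end{proof}

\begin{lemma}\label{reduce}
Let $c=f(x)$ be stable. There are admissible spaces $U$ and $Y$ with $V_fU^8\subseteq Y^2$ and the following property. For each sufficiently small $\delta$ there is $\eta>0$ such that the element $s=s_\delta(x)$ associated with $U$ satisfies $scs\geq\eta\,e_Y$.
\end{lemma}
\begin{proof}
By (\ref{wick}), the polynomial $k=e^{\Delta/4}f$ is nonnegative, and $V_k=V_f$. Let $U,Y,\mu$ be as in Lemma \ref{root}. Applying in turn Lemma \ref{units}, formula (\ref{wick}) and Proposition \ref{slow}(i) with $\cC=\cW_+$, we get $e_Y\leq CA(m_Y^2)\leq CA(\mu)\leq C_\delta\,scs$.
\end{proof}

\section{An Abstract Positivstellensatz}

Let $\cT$ be the set of hermitian elements of $\cW$ that map $\cS$ bijectively onto itself. It is invariant under translations. Let $\cL$ be the $*$-algebra obtained from $\cW$ by adjoining, for each $s\in\cT$, a hermitian generator $s^{-1}$ subject only to $ss^{-1}=s^{-1}s=1$. The Schr\"odinger representation extends to a $*$-representation of $\cL$ on $\cS$, and the embedding $\cW\to Q(\cW)$ extends to a $*$-homomorphism of $\cL$. Therefore $\cW$ is a subalgebra of $\cL$, and
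\begin{align}\label{certificate}
\cW\cap\sq\cL\subseteq\cW_+\cap\sq{Q(\cW)}.
\end{align}

\begin{thm}\label{abstr}
Let $V$ be an admissible space and $c\in V^2(x)\cap\cW_+$. Then $c+\eps e_V\in\sq\cL$ for each $\eps>0$.
\end{thm}

We prepare the proof by two lemmas. In this section $\preceq$ refers to $\sq\cL$, and $e:=e_V=\sum b_l(x)^2$. Let $\cM$ be the real vector space of all hermitian $y\in\cL$ such that $\pm y\preceq Ce$ for some $C$. We fix a linear functional $\varphi$ on $\cM$ which is nonnegative on $\cM\cap\sq\cL$, and we extend it to $\cM+i\cM$.

The set $\cN=\{r\in\cL:r^*r\in\cM\}$ is a vector space, and $r'^*r\in\cM+i\cM$ for $r,r'\in\cN$ by polarization. For an admissible space $Y$ put
$$\cN_Y=\{r\in\cL:Y(x)r\subseteq\cN\}=\{r\in\cL:r^*e_Yr\in\cM\},\qquad\cK_Y=\cN_Y\otimes\cS.$$
Then $1\in\cN_V$ and $\cK_{YY'}\subseteq\cK_Y$. By (\ref{taylor}), $f(Z)$ maps $\cK_{YY'}$ into $\cK_Y$ for $f\in Y'$. Hence each $f\in V^2$ defines a sesquilinear form
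$$B_f(\xi,\xi')=\varphi\big((f(Z)\xi|\xi')\big),\qquad\xi,\xi'\in\cK_V.$$
The form belonging to $f=m_V^2$ is positive semidefinite. We denote it by $\langle\cdot,\cdot\rangle_V$, its seminorm by $\|\cdot\|_V$ and the associated Hilbert space by $\cH$. By the Cauchy--Schwarz inequality, all forms $B_f$ with $f\in V^2$ are bounded on $\cH$.

\begin{lemma}\label{dense}
Let $U$ be admissible. If $\delta$ is sufficiently small, then $s_\delta(Z)\cK_{VU^4}$ is dense in $\cH$.
\end{lemma}
\begin{proof}
Let $\tilde D_w$ be the Weyl unitary with $v_j\tilde D_w=\tilde D_w(v_j+w_j)$. By (\ref{taylor}),
\begin{align}\label{shifted}
f(Z)(r\otimes\tilde D_w\psi)=\sum_\alpha\frac1{\alpha!}(\tau_w\partial^\alpha f)(x)\,r\otimes\tilde D_wv^\alpha\psi.
\end{align}
For $r\in\cN_V$ put $\|r\|_w^2=\varphi(r^*(\tau_we)r)$. Each $\partial^\alpha b_l$ is a fixed linear combination of the basis $(b_l)$, and $\tau_{w'}b_l$ is a linear combination whose coefficients are polynomials in $w'$. Hence there are $C$ and $m$, depending only on $V$, such that
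\begin{align}\label{twobounds}
\|r\otimes\tilde D_w\psi\|_V\leq C\|r\|_w\sum_{|\alpha|\leq m}\|v^\alpha\psi\|,\qquad\|r\|_{w+w'}\leq C(1+|w'|)^m\|r\|_w.
\end{align}
Let $\zeta$ be a continuous linear functional on $\cH$. By the first inequality there is a least number $\nu\geq0$ such that $|\zeta(r\otimes\tilde D_w\gamma)|\leq\nu\|r\|_w$ for all $r\in\cN_V$ and $w\in\dR^n$. Moreover, $\zeta(r\otimes\psi)$ depends continuously on $\psi\in\cS$. We expand $\psi$ by (\ref{inversion}) and use the second inequality of (\ref{twobounds}). This gives
\begin{align}\label{Kpsi}
|\zeta(r\otimes\tilde D_w\psi)|\leq K(\psi)\,\nu\,\|r\|_w,\qquad K(\psi):=C\int|\langle\psi,\tilde D_{w'}\gamma\rangle|(1+|w'|)^mdw'.
\end{align}
The number $K(\psi)$ and the degree of $s_\delta$ depend neither on $\zeta$ nor on $\delta$. Choose $\eps>0$ such that $\eps\sum_{0<|\alpha|\leq\deg s_\delta}K(v^\alpha\gamma)\leq\frac12$. Let $\delta$ be so small that Proposition \ref{slow} holds for $s=s_\delta(x)$ with $c=e$, $X=V^2$ and $\cC=\sq\cW$.

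Now suppose that $\zeta$ vanishes on $s_\delta(Z)\cK_{VU^4}$. Let $r\in\cN_V$ and $w\in\dR^n$. Since $\tau_ws\in\cT$, we can put $r'=(\tau_ws)^{-1}r$. Applying $\tau_w$ to assertions (i) and (ii) of Proposition \ref{slow}, we obtain
$$r'\in\cN_{VU^4},\qquad\|(\tau_w\partial^\alpha s)r'\|_w\leq\eps\|r\|_w\ \text{ for }\alpha\neq0.$$
Thus $\zeta$ annihilates $s_\delta(Z)(r'\otimes\tilde D_w\gamma)$. In the expansion (\ref{shifted}) of this vector, the term with $\alpha=0$ is $r\otimes\tilde D_w\gamma$. Estimating the other terms by (\ref{Kpsi}) yields $|\zeta(r\otimes\tilde D_w\gamma)|\leq\frac12\nu\|r\|_w$. Therefore $\nu=0$, and $\zeta=0$ by (\ref{Kpsi}).
\end{proof}

\begin{lemma}\label{matrix}
Let $F=(F_{jl})$ be a square matrix with entries in $V^2$ which is positive semidefinite at every point of $\dR^n$. Then $\sum_{j,l}B_{F_{jl}}(\xi_l,\xi_j)\geq0$ for all vectors $\xi_j\in\cK_V$.
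\end{lemma}
\begin{proof}
Diagonalizing $F$ over $\dC(z)$ and applying Artin's theorem to the diagonal entries (cf.\ \cite{GR}), we find a real polynomial $g\neq0$ and a rectangular polynomial matrix $G$ with $g^2F=G^*G$. Put $U=V_g$, choose $\delta$ by Lemma \ref{dense}, and write $h=h_\delta$. Then $h^2(Z)\cK_{VU^4}$ is dense in $\cH$, and so is the larger space $h(Z)\cK_{VU^2}$.

Let $f\in U^2$ be real. Since $h^2=\sum g_I^2$, some polynomial $C^2h^2-f^2$ is a sum of squares of real elements of $U^2$. Hence $\|f(Z)\xi\|_V\leq C\|h(Z)\xi\|_V$ for $\xi\in\cK_{VU^2}$, and
$$T_f\,h(Z)\xi=f(Z)\xi,\qquad\xi\in\cK_{VU^2},$$
defines a bounded operator $T_f$ on $\cH$. It depends linearly on $f$, and $T_h=I$. It is self-adjoint, because the $Z_j$ are hermitian and commute. For $\xi\in\cK_{VU^4}$ we have $T_fT_{f'}h^2(Z)\xi=(ff')(Z)\xi$, so the operators $T_f$ commute. For real $a\in U$ we have $T_{a^2}\geq0$, since $\langle a^2(Z)\xi,h(Z)\xi\rangle_V=\sum_j\|(aa_{j,\delta})(Z)\xi\|_V^2$.

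Each point $\chi$ of the joint spectrum of the $T_f$ is thus a linear functional on the real part of $U^2$ with $\chi(h)=1$ and $\chi(a^2)\geq0$. So $a\mapsto\chi(a^2)$ is a nonzero positive semidefinite form on the real part of $U$, and its zeros form a proper subspace. The translates of $g$ span $U$. Hence the polynomial $w\mapsto\chi((\tau_wg)^2)$ is nonzero, and it vanishes only on a Lebesgue null set. By Fubini's theorem, for almost every $w$ the set $\{\chi:\chi((\tau_wg)^2)=0\}$ is a null set for the spectral measures of all $\xi_j$.

Fix such a $w$. Each $\xi_j$ is orthogonal to the kernel of $T_{(\tau_wg)^2}$. Therefore it is a limit in $\cH$ of vectors $\xi_j'\in(\tau_wg)^2(Z)\cK_{VU^2}$. Write $\xi'_j=(\tau_wg)(Z)\xi''_j$. The translated identity $g^2F=G^*G$ gives
$$\sum_{j,l}\big((\tau_wF_{jl})(Z)\xi'_l\,\big|\,\xi'_j\big)=\sum_m(\vartheta_m|\vartheta_m)\in\sq\cL,\qquad\vartheta_m=\sum_l(\tau_wG_{ml})(Z)\xi''_l.$$
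The left-hand side is in $\cM$, so $\varphi$ is nonnegative on it. By continuity, $\sum B_{\tau_wF_{jl}}(\xi_l,\xi_j)\geq0$. This expression is a polynomial in $w$ which is nonnegative almost everywhere, and hence at $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstr}]
By Lemma \ref{units}, $c\in\cM$. Suppose that $c+\eps e\notin\sq\cL$. The element $e$ is an algebraic interior point of the cone $\cM\cap\sq\cL$ in $\cM$. Eidelheit's separation theorem therefore provides a functional $\varphi$ as above with $\varphi(e)=1$ and $\varphi(c)\leq-\eps$. We show that $\varphi(c)\geq0$, which is a contradiction.

Write $c=f(x)$, and let $\Psi=\sum_j\phi_j\otimes\psi_j\in\cS\otimes\cS$. The matrix with entries
$$F_{jl}(z)=\langle cD_z\phi_l,D_z\phi_j\rangle=\sum_\alpha\frac1{\alpha!}(\partial^\alpha f)(z)\,\langle x^\alpha\phi_l,\phi_j\rangle\in V^2$$
is positive semidefinite on $\dR^n$, because $c\in\cW_+$. Let $y_j=x_j\otimes1+1\otimes v_j$, now acting on $\cS(\dR^d\times\dR^d)$. For the vectors $\xi_j=1\otimes\psi_j\in\cK_V$, two applications of (\ref{taylor}) give
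$$\sum_{j,l}(F_{jl}(Z)\xi_l|\xi_j)=\sum_{\alpha,\beta}\frac{\partial^{\alpha+\beta}c}{\alpha!\,\beta!}\,\langle(x^\alpha\otimes v^\beta)\Psi,\Psi\rangle=\sum_\alpha\frac{\partial^\alpha c}{\alpha!}\,\langle y^\alpha\Psi,\Psi\rangle.$$
Hence, by Lemma \ref{matrix},
\begin{align}\label{tele}
\sum_\alpha\frac1{\alpha!}\,\varphi(\partial^\alpha c)\,\langle y^\alpha\Psi,\Psi\rangle\geq0.
\end{align}
By density, (\ref{tele}) holds for all $\Psi\in\cS(\dR^d\times\dR^d)$. In coordinates $(t,t')$, the components of $y$ are the operators $t_j+t'_j$ and $-i(\partial/\partial t_j-\partial/\partial t'_j)$. We take for $\Psi$ the unit vector proportional to $\exp(-\kappa|t+t'|^2-\kappa^{-1}|t-t'|^2)$. Then $\langle y^\alpha\Psi,\Psi\rangle=O(\kappa^{-|\alpha|/2})$. Letting $\kappa\to\infty$ in (\ref{tele}), we obtain $\varphi(c)\geq0$.
\end{proof}

\section{Application: Positivstellens\"atze without Ellipticity}

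\begin{thm}\label{stablethm}
Let $c=f(x)$ be a stable element of $\cW(d)$. Then $c$ is an order unit of $V_f$ for $\cW\cap\sq\cL$. In particular, $c\in\sq\cL$, and there is a nonzero $t\in\cW$ such that $t^*ct\in\sq\cW$.
\end{thm}
\begin{proof}
Choose $U,Y,s,\eta$ by Lemma \ref{reduce}. By Proposition \ref{slow}(iii) we may assume that $s\in\cT$. The element $scs-\eta e_Y$ belongs to $Y^2(x)\cap\cW_+$. Theorem \ref{abstr} gives $scs\succeq\frac\eta2e_Y$ with respect to $\sq\cL$. If $y\in V_f(x)$ is hermitian, then $sys\in Y^2(x)$, so $sys\preceq C\,scs$ by Lemma \ref{units}. Multiplication by $s^{-1}$ on both sides yields $y\preceq Cc$. The last assertion follows from (\ref{certificate}).
\end{proof}

If $c\in V^2(x)$ and $c\geq\eps e_V$ for an admissible space $V$ and some $\eps>0$, then $c$ is stable by Lemma \ref{units}. The filtrations of \cite{S2} and \cite{S5} correspond to the spaces $V$ of polynomials of bounded degree and of bounded multi-degree. In those cases the cited papers give explicit denominator sets, which Theorem \ref{stablethm} does not. The elements in the next corollary, on the other hand, are subject to no condition at infinity.

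\begin{cor}\label{heat}
$(i)$ A hermitian element $c\in\cW$ is in $\cW_+$ if and only if $e^{t\Delta}c\in\sq\cL$ for all $t>0$. If $0\neq c\in\cW_+$ and $t>0$, then $e^{t\Delta}c$ is stable.\\
$(ii)$ If $c\in\cW_+$ has degree at most $2m$, where $m\geq1$, then $c+\eps\sum_{|\alpha|<m}(x^\alpha)^2\in\sq\cL$ for all $\eps>0$.\\
$(iii)$ If $k\neq0$ is a nonnegative polynomial on $\dR^{2d}$, then $A(k)$ is stable and $A(k)\in\sq\cL$.
\end{cor}
\begin{proof}
(i): Let $0\neq c\in\cW_+$ and $\phi\in\cS$. The polynomial $P(w)=\langle(\tau_wc)\phi,\phi\rangle$ is nonnegative, has degree at most $\deg c$, and satisfies $(\partial^\alpha e^{t\Delta}P)(0)=\langle(\partial^\alpha e^{t\Delta}c)\phi,\phi\rangle$. For $\alpha=0$ this number is the $L^1$-norm of $P$ for a Gaussian measure. By the equivalence of norms, $|(\partial^\alpha e^{t\Delta}P)(0)|\leq C(e^{t\Delta}P)(0)$ with $C$ independent of $\phi$. So $e^{t\Delta}c$ is stable and Theorem \ref{stablethm} applies. The converse follows from (\ref{certificate}) by letting $t\to0$.

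(ii): The element $e^{t\Delta}c-c$ has degree at most $2m-2$ and tends to $0$ with $t$. By Lemma \ref{units}, $\eps\sum_{|\alpha|<m}(x^\alpha)^2-(e^{t\Delta}c-c)\in\sq\cW$ for small $t$. Now apply (i).

(iii): For $0\neq\phi\in\cS$ put $\Phi(z)=|\langle\phi,D_z\gamma\rangle|^2$. Let $M_z$ denote the mean value over the unit ball with center $z$. The function $w\mapsto e^{|w|^2/2}\Phi(z+w)$ is the squared modulus of an entire function on $\dC^d\cong\dR^n$ (\cite{Fo}, Section 1.6). Its logarithm is subharmonic, so $\log\Phi(z)\leq\frac12+M_z(\log\Phi)$.

If a real polynomial $P$ of degree at most $m$ has supremum norm $1$ on the unit ball, then the part of the ball where $|P|\leq\eps$ has measure at most $C\eps^{1/m}$ \cite{BG}. Thus $M_0(\log|P|)\geq-C$, with $C$ depending only on $m$ and $n$. Applied to multiples of $\tau_zk$, this gives $\log|\partial^\alpha k(z)|\leq C+M_z(\log k)$. We add the two estimates and use Jensen's inequality to get $|\partial^\alpha k(z)|\Phi(z)\leq CM_z(k\Phi)$. Integration over $z$ and (\ref{wick}) yield $\pm A(\partial^\alpha k)\leq CA(k)$. Since $A(\partial^\alpha k)=\partial^\alpha A(k)$, the element $A(k)$ is stable, and Theorem \ref{stablethm} applies.
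\end{proof}

With arbitrary denominators from $\cW$ we can also treat operators that have a kernel.

\begin{thm}\label{exact}
Suppose that $c\in\cW_+$ and that $c+1$ is stable. Then there is a nonzero $t\in\cW$ such that $t^*ct\in\sq\cW$.
\end{thm}
\begin{proof}
Let $\preceq$ refer to $\sq{Q(\cW)}$. We write $c=f(x)$ and may assume that $f$ is not constant. Let $L$ be the space of all $w\in\dR^n$ for which the directional derivative $\partial_wf$ is zero. Then $f$ is a polynomial in the real linear forms $\lambda$ that vanish on $L$. Linear symplectic changes of the generators preserve the hypotheses and the assertion. If the elements $\lambda(x)$ commute, we may thus assume that $c$ is a polynomial in $q_1,\dots,q_d$, and Artin's theorem applies. Otherwise we may assume that $z_1$ and $z_{d+1}$ vanish on $L$. Put $\rho=1+z_1^2+z_{d+1}^2$, $a=2^{-1/2}(q_1+ip_1)$ and $N=a^*a$.

First we note that a real polynomial in $N$ with positive leading coefficient is in $\sq{Q(\cW)}$. Indeed, $a^j(N-j)a^{*j}=N(N+1)\cdots(N+j)\in\sq\cW$ for $j\in\dN$ (for $j=1$ see \cite{S4}, Section 4.1). Hence all powers of $N-j$ are in $\sq{Q(\cW)}$. For large $j$, the given polynomial has nonnegative coefficients with respect to these powers.

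Next we show that $z$ stays bounded modulo $L$ if $\tau_zf$ stays bounded. Let $f=f_0+\dots+f_m$ be the decomposition into homogeneous parts. The part of degree $m-1$ of $\tau_zf$ is $f_{m-1}+\partial_zf_m$, so $\partial_zf_m$ is bounded. Thus $z$ is bounded modulo the directions in which $f_m$ is constant. Consequently $\tau_zf_m$ and $\tau_z(f-f_m)$ are bounded. By induction on $m$, $\partial_zf$ is bounded, which proves the claim. Let $k=e^{\Delta/4}f\geq0$. Since $\tilde k(z)$ is comparable to the norm of $\tau_zf$, for each $K>0$ there is $R>0$ such that $\tilde k\geq K$ wherever $\rho\geq R$. Therefore
\begin{align}\label{proper}
\tilde k\rho^4\geq K(\rho^4-R\rho^3)\quad\text{on }\dR^n.
\end{align}

Let $U$ be the space with basis $1,z_1,z_{d+1}$. By Theorem \ref{stablethm} and Proposition \ref{slow}(i), we can fix $\delta$ and $\eta>0$ such that $s=s_\delta(x)$ satisfies $s(c+1)s\succeq\eta A(\tilde k\rho^4)$. From (\ref{proper}) and Corollary \ref{heat}(iii) we get
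$$scs\succeq\eta K\,A(\rho^4-R\rho^3)-s^2.$$
The elements $A(\rho^j)$ and $s$ commute with $N$ and lie in the algebra generated by $q_1$ and $p_1$. So they are polynomials in $N$, of degrees $j$ and $2$, with positive leading coefficients. For large $K$, the right-hand side therefore has a positive leading coefficient. Hence $scs\succeq0$, and so $c\succeq0$.
\end{proof}

\begin{exam}
Let $c=f(x)\in\cW_+$, and suppose that the anti-Wick symbol $e^{-\Delta/4}f$ is bounded from below. By Corollary \ref{heat}(iii), $c+C$ is stable for some $C\geq1$. Since $c+C\leq C(c+1)$, Theorem \ref{exact} applies. This covers all $c\in\cW_+$ with hypoelliptic symbol, that is, with $\partial^\alpha f/f\to0$ at infinity for $\alpha\neq0$. Indeed, then $e^{-\Delta/4}f$ is asymptotic at infinity to $e^{\Delta/4}f\geq0$.
\end{exam}

\section{A Hardy Inequality with Trigonometric Denominators}

Let $R$ be a complex polynomial algebra in finitely many hermitian parameters. We denote by $\cO$ the algebra of differential operators in $\theta\in(0,\pi)$ generated by $R$, $e^{\pm i\theta}$, $\sigma^{-1}$ and $P$, where
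$$\sigma=\sin\theta,\qquad P=-i\,d/d\theta.$$
It is a skew polynomial ring in $P$ over $R[e^{\pm i\theta},\sigma^{-1}]$, and the formal adjoint makes it a $*$-algebra.

\begin{prop}\label{hardy}
For each $m\in\dN$ there is a constant $C_m$ such that
$$C_m\,a(P)^2-a'(P)^2\in\sq\cO$$
for all polynomials $a$ of degree at most $m$ with hermitian coefficients in $R$.
\end{prop}
\begin{proof}
We write $a$ for $a(P)$, and we put $\ell=\log\sin\theta$ and $\nabla a=\frac12(a(P+1)-a(P-1))$. For all polynomials $a,b$ we have
\begin{align}\label{treves}
[a,[b,\ell]]=\sum_{j\geq1}\frac1j\,\sigma^{-j}(\nabla^ja)(\nabla^jb)\,\sigma^{-j}.
\end{align}
It suffices to check this for the generating series $a=e^{i\lambda P}$ and $b=e^{i\mu P}$, as an identity of formal power series in $\lambda$ and $\mu$. These series translate $\theta$ by $\lambda$ and $\mu$, and $\nabla a=i\sin\lambda\cdot a$, $\nabla b=i\sin\mu\cdot b$. After removal of the right factor $e^{i(\lambda+\mu)P}$, the two sides of (\ref{treves}) become
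$$-\log\frac{\sin(\theta+\lambda)\sin(\theta+\mu)}{\sin\theta\,\sin(\theta+\lambda+\mu)}\qquad\text{and}\qquad-\log\Big(1+\frac{\sin\lambda\,\sin\mu}{\sin\theta\,\sin(\theta+\lambda+\mu)}\Big).$$
They agree, because $\sin(\theta+\lambda)\sin(\theta+\mu)=\sin\theta\sin(\theta+\lambda+\mu)+\sin\lambda\sin\mu$.

Now let $a$ be as in the statement. Put $L=[a,\ell]$ and $H_j=(\nabla^ja)\sigma^{-j}$. Only derivatives of $\ell$ occur in $L$, so $L\in\cO$, and $L^*=-L$. For $b=a$, identity (\ref{treves}) reads
\begin{align}\label{Sdef}
aL+L^*a=S:=\sum_{j=1}^m\frac1j\,H_j^*H_j.
\end{align}
Let $B_j=\sigma^{-j}a^{(j)}$ for $j=1,\dots,m$. The derivatives of order $l\geq1$ of $\sigma^{-j}$ and $\ell$ are trigonometric polynomials times $\sigma^{-j-l}$ and $\sigma^{-l}$, respectively. Further, $\nabla^ja-a^{(j)}$ is a fixed linear combination of higher derivatives of $a$. Hence Leibniz' rule gives
$$H_j=B_j+\sum_{l>j}t_{jl}B_l,\qquad L=\sum_lt_lB_l,\qquad a'=\sigma B_1,$$
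with trigonometric polynomials $t_{jl}$, $t_l$ that do not depend on $a$. The first system is unitriangular. So $L$ and $a'$ are combinations of $H_1,\dots,H_m$ with fixed trigonometric polynomials as left coefficients.

Let $\preceq$ refer to $\sq\cO$. Each trigonometric polynomial $t$ is a linear combination of unitaries, so $t^*t$ is dominated by a constant. Therefore $L^*L\preceq CS$ and $a'^2\preceq CS$ with a constant $C$ that depends only on $m$. With this $C$, (\ref{Sdef}) gives $S\preceq2Ca^2+(2C)^{-1}L^*L\preceq2Ca^2+\frac12S$. Thus $a'^2\preceq CS\preceq4C^2a^2$.
\end{proof}

We transfer this inequality to the algebra $\cE$ of the introduction. Its elements are the finite sums
\begin{align}\label{Eform}
\sum_{\lambda\in\dZ^n}g_\lambda(x)D_\lambda,\qquad g_\lambda\in\cP,
\end{align}
acting on $\cS$. For $g_\lambda\neq0$, the Weyl symbol of $g_\lambda(x)D_\lambda$ is a nonzero polynomial times a character of $\dR^n$, and distinct $\lambda$ give distinct characters. So the representation (\ref{Eform}) is unique. Hence $\cE$ is an iterated skew Laurent extension of $\cW$, and therefore a noetherian domain \cite{GW}.

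\begin{prop}\label{small}
Let $Y$ be admissible and let $y\in Y^2(x)$ be hermitian. Then $\eps e_Y\pm\partial_jy\in\sq{Q(\cE)}$ for all $\eps>0$ and $j=1,\dots,n$.
\end{prop}
\begin{proof}
Let $\preceq$ refer to $\sq{Q(\cE)}$. Fix $j$ and $\kappa\in\dN$, and let $u=D_w$, where $w$ is $\kappa$ times the $j$th unit vector. In $Q(\cE)\otimes\cW$ we have $Z_ju=u(Z_j+\kappa)$ and $Z_lu=uZ_l$ for $l\neq j$. Moreover, $u-u^*$ is invertible. Hence there is a $*$-homomorphism $\cO\to Q(\cE)\otimes\cW$ which sends $e^{i\theta}$ to $u$, $P$ to $Z_j/\kappa$ and the parameters to the $Z_l$, $l\neq j$.

Let $(b_l)$ be the basis of $Y$. Proposition \ref{hardy} shows that $Cb_l(Z)^2-\kappa^2(\partial_jb_l)(Z)^2$ is a sum of hermitian squares in $Q(\cE)\otimes\cW$, where $C$ does not depend on $\kappa$. We evaluate at the vector $\xi_0\in Q(\cE)\otimes\cS$ and sum over $l$. By (\ref{vacuum}) and Lemma \ref{units},
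$$\kappa^2A\Big(\sum\nolimits_l(\partial_jb_l)^2\Big)\preceq CA(m_Y^2)\preceq Ce_Y.$$
The polynomials $\partial_jb_l$ span a space which is admissible or zero. Since $\kappa$ is arbitrary, Lemma \ref{units} implies that $r_l:=(\partial_jb_l)(x)$ satisfies $r_l^2\preceq\eps^2e_Y$ for every $\eps>0$. Finally, Leibniz' rule gives $\partial_jy=\sum_l(r_lt_l+t_l^*r_l)$ with $t_l\in Y(x)$. Hence $\pm\partial_jy\preceq\sum_l(\eps^{-1}r_l^2+\eps\,t_l^*t_l)\preceq C\eps\,e_Y$, where $C$ does not depend on $\eps$.
\end{proof}

\section{Application: Artin's Theorem with Trigonometric Denominators}

\begin{thm}\label{main}
For a hermitian element $c=f(x)$ of $\cW(d)$ the following are equivalent:\\
$(i)$ There is a nonzero $s\in\cE$ such that $s^*cs\in\sq\cE$.\\
$(ii)$ There is a nonzero $s\in\cE$ such that $s^*cs\geq0$ on $\cS(\dR^d)$.\\
$(iii)$ The set $\{z\in\dR^{2d}:f(z)<0\}$ does not contain arbitrarily large balls.\\
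$(iv)$ The polynomial $e^{t\Delta}f$ is nonnegative on $\dR^{2d}$ for some $t>0$.\\
In particular, $(i)$ holds for every $c\in\cW_+$.
\end{thm}
\begin{proof}
We may assume that $f\neq0$. The implication (i)$\to$(ii) is trivial. The last assertion is the case $s=1$ of (ii)$\to$(i).

(ii)$\to$(iii): Suppose that $f<0$ on balls with centers $z^{(m)}$ and radii $r_m\to\infty$. Write $s$ in the form (\ref{Eform}), and let $g$ run through $f$ and the nonzero $g_\lambda$. After normalization and passage to a subsequence, the polynomials $w\mapsto g(z^{(m)}+r_mw)$ converge to nonzero polynomials. Choose $w$ in the open unit ball such that none of these limits vanishes at $w$, and put $w_m=z^{(m)}+r_mw$. Then $f(w_m)<0$ and $\partial^\alpha g(w_m)/g(w_m)=O(r_m^{-|\alpha|})$. That is, $\tau_{w_m}g/g(w_m)\to1$ coefficientwise.

Consequently, $D_{w_m}^*cD_{w_m}/|f(w_m)|\to-1$. Conjugation by $D_{w_m}$ multiplies $D_\lambda$ by a phase. So a subsequence of $D_{w_m}^*sD_{w_m}/\max_\lambda|g_\lambda(w_m)|$ converges to an operator $s_\infty=\sum\beta_\lambda D_\lambda$ with $\max|\beta_\lambda|=1$. Both limits are taken in finite dimensional subspaces of $\cE$. Hence (ii) implies $-s_\infty^*s_\infty\geq0$, which is impossible since $s_\infty\neq0$.

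(iii)$\to$(iv): Suppose that for each $m\in\dN$ there is a point $z^{(m)}$ where $e^{m\Delta}f$ is negative. The polynomials $P_m(w)=f(z^{(m)}+\sqrt m\,w)$ satisfy $(e^\Delta P_m)(0)<0$. After normalization by positive factors, a subsequence converges to a polynomial $P\neq0$ with $(e^\Delta P)(0)\leq0$. This number is a Gaussian mean of $P$, so $P<0$ on a closed ball of some radius $r>0$. Then $f<0$ on a ball of radius $r\sqrt m$ for infinitely many $m$, contrary to (iii).

(iv)$\to$(i): By (\ref{wick}), $A(e^{t\Delta}f)=e^{(t+1/4)\Delta}c$ is in $\cW_+$. Hence $c'=e^{(t+1)\Delta}c$ is stable by Corollary \ref{heat}(i). Its symbol generates the same admissible space $V_f$ as $f$. Since the series $1-e^{(t+1)\Delta}$ has no constant term, we can write
$$c=c'+\sum_{j=1}^n\partial_jy_j$$
with hermitian elements $y_j\in V_f(x)$. Fix $K$ such that $\pm y_j\leq Kc'$ for all $j$, and put $\eps=(4nK)^{-1}$.

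We apply Lemma \ref{reduce} to $c'$. It gives spaces $U$ and $Y$ and, for small $\delta$, an element $s=s_\delta(x)$ and a number $\eta>0$ with $sc's\geq\eta e_Y$. By Proposition \ref{slow}(ii), we can take $\delta$ so small that also $(\partial_js)c'(\partial_js)\leq\eps^2sc's$ for all $j$. Then (\ref{polar}) yields
$$(\partial_js)y_js+sy_j(\partial_js)\leq K\big(\eps^{-1}(\partial_js)c'(\partial_js)+\eps\,sc's\big)\leq\frac1{2n}\,sc's.$$
Therefore the element
$$c_0:=scs-\sum_j\partial_j(sy_js)=sc's-\sum_j\big((\partial_js)y_js+sy_j(\partial_js)\big)$$
of $Y^2(x)$ satisfies $c_0\geq\frac12sc's\geq\frac\eta2e_Y$. By Theorem \ref{abstr} and (\ref{certificate}),
$$c_0-\frac\eta4\,e_Y\in\sq{Q(\cW)}\subseteq\sq{Q(\cE)}.$$
The elements $sy_js$ belong to $Y^2(x)$, so Proposition \ref{small} gives
$$\frac\eta4\,e_Y+\sum_j\partial_j(sy_js)\in\sq{Q(\cE)}.$$
Adding these two relations, we obtain $scs\in\sq{Q(\cE)}$. Since $s\neq0$, it follows that $c\in\sq{Q(\cE)}$, which is (i).
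\end{proof}

\begin{remk}
Condition (iii) is a first order statement about the coefficients of $f$. Hence the elements of $\cW\cap\sq{Q(\cE)}$ of a given degree form a semi-algebraic set. The last assertion of Theorem \ref{main} also extends to systems, by the diagonalization used in \cite{SS}. If a square matrix $H$ over $\cW$ is nonnegative, there is a matrix $X$ over $\cW$, invertible over $Q(\cW)$, such that $X^*HX$ is diagonal. Its entries are in $\cW_+$, so $H$ is a sum of hermitian squares of matrices over $Q(\cE)$.
\end{remk}

\begin{remk}
Unlike a representation in $\sq\cL$, condition (i) does not force $c$ to be nonnegative. This already happens for denominators from $\cW$, as the element $N-1$ in the proof of Theorem \ref{exact} shows. The cone described by Theorem \ref{main} is, however, strictly larger than $\cW\cap\sq{Q(\cW)}$. For $d=1$ we have $p^2-1=(p+i\cot q)^*(p+i\cot q)$ in $Q(\cE)$. Suppose that $s^*(p^2-1)s\geq0$ for a nonzero $s\in\cW(1)$, and let $g(p)$ be the leading coefficient of $s$ as a polynomial in $q$. Translating $q$ to infinity gives $\bar g(p)(p^2-1)g(p)\geq0$, which is false.
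\end{remk}

\end{document}
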